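\documentclass[12pt,a4paper]{amsart}
\usepackage{hyperref,amssymb}

\let\g=\mathfrak
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\UC}{\mathcal U}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]

\title{Kirillov's Character Formula for Lie Supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected Lie supergroup and let $f$ be an even linear form on its Lie superalgebra such that $f([v,v])>0$ for every non zero odd $v$. Assume that the orbit of $f$ satisfies the classical hypotheses: it is closed, tempered, admissible and of maximal dimension. We attach to it an irreducible unitary representation of trace class, and we prove that its supercharacter is given by Kirillov's formula. Nothing is assumed on the structure of $G$.

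The main tool is an exact formula which recovers a supercharacter, in all the odd directions, from the ordinary character of the even subgroup. It comes from the monodromy of a Fuchsian equation.
\end{abstract}

\maketitle

This article proves Kirillov's character formula for Lie supergroups of arbitrary structure.

Let $G=(G_0,\g g)$ be a Lie supergroup with $G_0$ simply connected. Let $f\in\g g_0^*$, let $\Omega$ be its coadjoint orbit and $\Omega_0=G_0f$ the underlying manifold. We assume that the orbit is closed, tempered and of maximal dimension, and that it carries an irreducible admissible datum $\tau$ of finite dimension (see sections \ref{Orb} and \ref{Even} for definitions). Under one more condition, we construct an irreducible unitary representation $\pi$ of $G$ and we obtain, near $0$, an equality of generalized functions on the supermanifold $\g g$ (Theorem \ref{Main}):
\begin{equation}\label{Kir}
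\Ber^{1/2}\Big(\frac{\sinh(\ad Z/2)}{\ad Z/2}\Big)\,\str\pi(e^Z)
=\dim\tau\int_\Omega e^{i\langle\xi,Z\rangle}\,d\beta_\Omega(\xi).
\end{equation}
Here $\beta_\Omega$ is the Berezin--Liouville density. If $\dim\g g_1$ is odd, the odd trace replaces the supertrace.

\bigskip

The additional condition is
\begin{equation*}
(+)\qquad B_f(v,w)=f([v,w])\ \text{ is positive definite on }\g g_1 .
\end{equation*}
It is the strict form of the inequality $-i\pi([v,v])\ge0$, which holds in every unitary representation.

\bigskip

P. Lavaud \cite{Lav} established a localization formula on supermanifolds, and gave as a motivation the question whether a formula like (\ref{Kir}) holds. He also reported a remark of M. Duflo: for nilpotent $\g g$, a positivity condition allows one to attach a unitary representation to an orbit. For Lie groups, the character formula is due in increasing generality to Kirillov, Duflo, Rossmann \cite{Ros} and Khalgui \cite{Kha}. Theorem \ref{Main} is the counterpart of Khalgui's theorem, which it uses.

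For supergroups, Salmasian \cite{Sal} parametrized the unitary dual by orbits in the nilpotent case, and Neeb and Salmasian \cite{NS} related unitary representations to invariant cones and highest weight modules. Orbits and their quantization are studied, with examples, in \cite{AHW,Tuy}. The orbital integrals of $U(m|n)$ are computed in \cite{AMU}, and a formal localization argument is applied to superconformal characters in \cite{EFP}. To our knowledge, (\ref{Kir}) was available only in special cases where both sides can be computed.

\bigskip

An invariant generalized function on $\g g$ is not determined by its restriction to $\g g_0$, and $\Omega_0$ need not have fixed points. We therefore do not localize on $\Omega$. We show instead that the supercharacter of a representation and the \emph{ordinary} character of its restriction to $G_0$ determine each other explicitly, as soon as Gorelik's element $T$ \cite{Gor} acts invertibly (Theorem \ref{Descent}). This requires neither unitarity nor $(+)$. It rests on a change of variables of Kashiwara--Vergne type, twisted by the parity. As in the solutions of the Kashiwara--Vergne problem by associators \cite{AET}, the Jacobian is a product of Gamma functions. We compute it as a determinant of periods, in the manner of \cite{Var}.

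The same theorem then gives the eigenvalue of $T$. This lets us quantize the orbits of the ideal generated by $\g g_1$ without any classification (section \ref{Prelim}). Mackey's method completes the proof (section \ref{Final}).

\tableofcontents

\section{Prerequisites}

\subsection{Notations}
Let $G=(G_0,\g g)$ be a real Lie supergroup with $G_0$ connected. Until the last remark of the article, $n=\dim\g g_1$ is even and positive. We fix a basis of $\g g_1$. It determines a Berezin integral $dY$ and the determinant of a bilinear form on $\g g_1$.

We compute with points $Z=X+Y$ of $\g g_{\mathcal P}=(\g g\otimes\mathcal P)_0$, where $\mathcal P$ is a Grassmann algebra, $X\in\g g_0\otimes\mathcal P_0$ and $Y\in\g g_1\otimes\mathcal P_1$. We put $x=\ad X$ and $y=\ad Y$. The projections on $\g g_0$ and $\g g_1$ are $p_0$ and $p_1$, and $\vartheta=p_0-p_1$ is the parity automorphism.

Let $\UC_\varepsilon$ be the set of $X\in\g g_0$ such that $|\operatorname{Im}\lambda|<\varepsilon$ for every eigenvalue $\lambda$ of $\ad X$ on $\g g$. We put $\UC=\UC_\pi$. These sets are open, invariant and star-shaped. If $X$ acts on a vector space $V$, we put $j_V(X)=\det_V\frac{\sinh(X/2)}{X/2}$, and $j_0=j_{\g g_0}$. Over $\UC$ we define
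\begin{equation*}
j(Z)=\Ber\frac{\sinh(\ad Z/2)}{\ad Z/2},\qquad
s(X)={\det}_{\g g_1}^{1/2}\big(2\cosh\tfrac x2\big),\qquad
k=2^{n/2}\frac{j_0^{1/2}}{s},
\end{equation*}
all square roots being positive at $0$.

The generalized functions on $\g g$ over an open set $U\subset\g g_0$ are the elements of $C^{-\infty}(U)\otimes\Lambda\g g_1^*$. We shall substitute in them morphisms with complex coefficients which are the identity on the underlying manifold. Such a substitution is a finite Taylor expansion. The chain rule and Berezin's formula for a change of odd variables apply to it.

\subsection{Integration on $G/G_0$}\label{Int}
We put $\chi(h)=\det(\Ad h|_{\g g_1})$ for $h\in G_0$, and we assume
\begin{equation}\label{U}
d\chi([\g g_1,\g g_1])=0 .
\end{equation}
This will follow from $(+)$ (Lemma \ref{Cone}). The densities on $G/G_0$ are the functions $\Psi$ on $G$ such that $\Psi(gh)=\chi(h)^{-1}\Psi(g)$. Their invariant integral is
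\begin{equation*}
\oint\Psi(g)\,dg=\int\Psi(e^Y)J(Y)\,dY,\qquad J(Y)={\det}_{\g g_1}\Big(\frac{\sinh y}y\Big)^{-1}.
\end{equation*}
We say that a generalized function $\psi$ on $\g g$ is \emph{semi-invariant} if $\psi(\Ad h^{-1}Z)=\chi(h)^{-1}\psi(Z)$ for $h\in G_0$. Then
\begin{equation*}
\Av\psi(Z)=\oint\psi(\Ad g^{-1}Z)\,dg
\end{equation*}
is $G$-invariant. Note that $\Av$ is a differential operator. A generalized function on $\g g_0$ is regarded as one on $\g g$ by means of $p_0$.

Gorelik's element, in the form given to it by Duflo and Petracci \cite{DP}, is
\begin{equation*}
T=\int e^{2Y}J(Y)\,dY\in U(\g g).
\end{equation*}
It satisfies $\Ad(h)T=\chi(h)T$.

\subsection{Representations}
A representation $\pi$ of $G$ consists of an even continuous representation of $G_0$ in a graded Hilbert space, and of a compatible continuous action of $\g g$ on the smooth vectors. It is \emph{unitary} if $\pi(G_0)$ is unitary and $e^{-i\pi/4}\pi(v)$ is symmetric for $v\in\g g_1$. To define a unitary representation it suffices to give these operators on a dense $G_0$-invariant space of smooth vectors, or on a dense $\g g$-invariant space of analytic vectors \cite{CCTV,MNS}.

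We denote by $\gamma$ the parity operator. If $\chi=1$, then
\begin{equation}\label{Tgamma}
\pi(T)\gamma=\oint\pi(g)\gamma\pi(g)^{-1}dg
\end{equation}
commutes with $G$. So $\pi(T)=t\gamma$ for a scalar $t$ whenever Schur's lemma applies.

We say that $\pi$ is \emph{of trace class} if $\pi(\varphi)$ is so for all $\varphi\in C_c^\infty(G_0)$. By \cite{DM}, $\varphi$ is a finite sum of convolutions of two test functions, which have small support if $\varphi$ has. Hence the operators $\pi(u)\pi(\varphi)$, $u\in U(\g g)$, are of trace class, and factors can be permuted cyclically under the supertrace. Thus $\str\pi(g)$ is an invariant generalized function on $G$.

\subsection{Coadjoint orbits}\label{Orb}
Let $\Omega_0=G_0f$ have dimension $2m$. Its Liouville measure $\beta$ is the $m$-th power of the symplectic form divided by $(2\pi)^mm!$. When $\beta$ is tempered we put $\widehat\Omega_0(X)=\int e^{i\xi(X)}d\beta(\xi)$.

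Assume that $B_f$ is non degenerate. Then the stabilizer of $f$ in $G$ is even, and $(Y,\xi)\mapsto e^Y\xi$ identifies $\g g_1\times\Omega_0$ with $\Omega$. The density
\begin{equation*}
d\beta_\Omega=(\det B_\xi)^{-1/2}J(Y)\,dY\,d\beta(\xi)
\end{equation*}
is $G$-invariant. At $f$, its odd factor is the Berezin integral in $B_f$-orthonormal coordinates. So it is the Liouville density, normalized as in \cite{Lav}. The choice of the square root is an orientation. Under $(+)$ we take the positive one.

We say that $\Omega$ is \emph{tempered} if $\beta$ is tempered and $(\det B_\xi)^{-1}$ has polynomial growth on $\Omega_0$. Since $\det B_{h\xi}=\chi(h)^{-2}\det B_\xi$, the second condition is empty if $\chi=1$. It is also automatic if $\Omega_0$ is closed and semi-algebraic. The Fourier transform of a tempered orbit is
\begin{equation}\label{FT}
\widehat\Omega(Z)=\int_\Omega e^{i\langle\xi,Z\rangle}d\beta_\Omega(\xi)
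=\Av\Big(\int_{\Omega_0}e^{i\xi(X)}(\det B_\xi)^{-1/2}d\beta(\xi)\Big).
\end{equation}

\subsection{The even case}\label{Even}
Let $H$ be a separable Lie group, not necessarily connected, and $\eta\in\g h^*$. The stabilizer $H(\eta)$ has a metaplectic double cover, defined by its action on $\g h/\g h(\eta)$. An \emph{admissible datum} is a unitary representation $\tau$ of this cover, equal to $-1$ on the non trivial element over $1$, with differential the scalar $i\eta|_{\g h(\eta)}$.

\begin{theo}[Duflo \cite{Duf}, Khalgui \cite{Kha}; see also \cite{KT}]\label{Khal}
Let $\omega=H\eta$ be closed, tempered and of maximal dimension. Let $\tau$ be an irreducible admissible datum of finite dimension. Then Duflo's representation $\sigma=T_{\eta,\tau}$ is irreducible, unitary and of trace class. For some $\varepsilon>0$,
\begin{equation*}
j_{\g h}^{1/2}(A)\,\tr\sigma(e^A)=\dim\tau\ \widehat\omega(A)
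\end{equation*}
on the set of $A\in\g h$ such that the eigenvalues of $\ad A$ satisfy $|\operatorname{Im}\lambda|<\varepsilon$.
\end{theo}

Duflo's construction asks that $\eta$ be well polarizable. This holds here: the orbit remains closed and the stabilizer solvable along his reduction by the nilradical, which therefore ends with a regular semisimple form on a reductive algebra. By construction, central elements of $H$ act in $\sigma$ as in $\tau$, and an $H$-stable abelian ideal on which $\eta$ is $H$-invariant acts by $i\eta$.

\section{A change of variables}

Let $\hbar=1/2\pi i$. Over $\UC$, the eigenvalues of $\hbar\ad Z$ and of $\hbar x$ have real part in $]-\frac12,\frac12[$. So the following functions are analytic and invertible:
\begin{equation*}
\Gamma_{\g g}(Z)=\Ber\Gamma(1-\hbar\ad Z),\qquad
\kappa(X)=\frac{\det_{\g g_1}\big(\Gamma(\frac12-\hbar x)/\Gamma(\frac12)\big)}{\det_{\g g_0}\Gamma(1-\hbar x)}.
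\end{equation*}
The reflection formula for $\Gamma$ gives
\begin{equation}\label{Refl}
\Gamma_{\g g}\overline{\Gamma_{\g g}}=j^{-1},\qquad\kappa\overline\kappa=k^2 .
\end{equation}

\begin{prop}\label{Change}
Over $\UC$ there are $G_0$-equivariant analytic maps $a:\g g\to G$ and $Y':\g g\to\g g_1$, with complex coefficients and trivial on $\g g_0$, such that
\begin{equation}\label{Conj}
a(Z)^{-1}e^{Z}a(Z)=e^{Y'(Z)}e^Xe^{Y'(Z)}.
\end{equation}
Put $\Delta(Z)=\Gamma_{\g g}(Z)\kappa(X)$. The map $\Phi(Z)=\Ad(a(Z)^{-1})Z$ has Berezinian $\Delta(Z)$. For fixed $Z$, the map $g\mapsto g\,a(\Ad g^{-1}Z)$ of $G/G_0$ has, in left invariant frames, Berezinian $\Delta(\Ad g^{-1}Z)$.
\end{prop}

The proof occupies the next two subsections.

\subsection{A Fuchsian equation}
Let $\mathbf G$ be the simply connected complex Lie group with Lie algebra $\g g_{\mathcal P}\otimes\C$. Let $\mathbf N$ be the normal nilpotent subgroup generated by $\exp(\g g_1\otimes\mathcal P_1\otimes\C)$. On the plane cut along $]-\infty,-1]$ and $[1,+\infty[$, let $\Psi$ be the $\mathbf G$-valued solution of
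\begin{equation}\label{Fuchs}
\Psi'\Psi^{-1}=\hbar\Big(\frac Z{z-1}+\frac{\vartheta Z}{z+1}\Big)=\frac{2\hbar(zX+Y)}{z^2-1},\qquad\Psi(0)=1 .
\end{equation}
We have $\Psi(-z)=\vartheta\Psi(z)$. The singular points $1$ and $\infty$ are non resonant, so there are unique factorizations
\begin{align*}
\Psi(z)&=\Psi_1(z)\,(1-z^2)^{\hbar Z}\,c&&\text{near }1,\\
\Psi(z)&=\Psi_\infty(z)\,(z/i)^{2\hbar X}\,b&&\text{for }|z|>1,\ \operatorname{Im}z>0,
\end{align*}
where $\Psi_1$ and $\Psi_\infty$ are holomorphic and equal to $1$ at $1$ and at $\infty$. By uniqueness $\Psi_\infty(-z)=\vartheta\Psi_\infty(z)$. Hence $\Psi(z)=\Psi_\infty(z)(iz)^{2\hbar X}\vartheta(b)$ in the lower half plane. We compute $\Psi(z+i0)^{-1}\Psi(z-i0)$, for real $z>1$, in the two factorizations:
\begin{equation*}
c^{-1}e^Zc=b^{-1}e^X\vartheta(b).
\end{equation*}
Modulo $\mathbf N$ we have $\Psi=(1-z^2)^{\hbar X}$, so $b,c\in\mathbf N$. We write $b=e^{-Y'}h^{-1}$ with $h\in\mathbf N$ and $\vartheta h=h$, and we put $a=ch$. This gives (\ref{Conj}). The construction is analytic in $Z$, functorial in $\mathcal P$ and $G_0$-equivariant. Thus it defines morphisms of supermanifolds.

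\subsection{Evaluation of the Berezinian}
Put $\varsigma=da\,a^{-1}$. The left trivialized differential of $g\mapsto g\,a(\Ad g^{-1}Z)$ at $g=1$, and the differential of $\Phi$, are
\begin{equation*}
\Lambda_a=\Ad(a^{-1})(1+\varsigma\circ\ad Z),\qquad d\Phi=\Ad(a^{-1})(1+\ad Z\circ\varsigma).
\end{equation*}
They have the same Berezinian. By equivariance $\Lambda_a$ is the identity on $\g g_0$, so this is also its Berezinian on $\g g/\g g_0$. The same holds for $\Lambda=\Lambda_c$, and $\Lambda_a=\Ad(h^{-1})\Lambda$ on $\g g/\g g_0$. By (\ref{U}), $\chi(h)=1$. It remains to prove that $\Ber\Lambda=\Delta(Z)$.

Consider a variation $\delta Z=[Z,\zeta]$. Then $\Lambda\zeta=c^{-1}\delta c+\Ad(c^{-1})\zeta$. For $w=(1-z^2)^{\hbar Z}$ we have $w^{-1}\delta w=\zeta-\Ad(w^{-1})\zeta$ and $\Ad w^{-1}=O((1-z)^{-1/2})$. Since $\Psi_1=1+O(1-z)$, it follows that
\begin{equation}\label{Lim}
\Lambda\zeta=\lim_{z\to1^-}\big(\Psi^{-1}\delta\Psi+\Ad(\Psi^{-1})\zeta\big).
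\end{equation}
For $0<z<1$ we put $u=z^2$ and
\begin{equation*}
\mathsf F(u)=\Ad(\Psi(z)^{-1})(p_0+z^{-1}p_1),\qquad
\mathsf A=(\hbar y-\tfrac12)p_1,\qquad\mathsf B=-\hbar\ad Z.
\end{equation*}
Equation (\ref{Fuchs}) and the variation of constants give
\begin{equation*}
\mathsf F'=\mathsf F\Big(\frac{\mathsf A}u+\frac{\mathsf B}{u-1}\Big),\qquad
\Psi^{-1}\delta\Psi=\int_0^u\mathsf F(u')\mathsf B\zeta\,\frac{du'}{1-u'} .
\end{equation*}
For $m\ge0$ we deduce
\begin{equation}\label{Contig}
\big(u(1-u)^m\mathsf F\big)'=\mathsf F\big((\mathsf A+\mathsf B+m+1)(1-u)^m-(\mathsf B+m)(1-u)^{m-1}\big).
\end{equation}
For $m\ge1$ let $\mathsf I_m=\int_0^1\mathsf F(u)(1-u)^{m-1}du$. We integrate (\ref{Contig}). For $m=0$ we use (\ref{Lim}) and the fact that $u\mathsf F-\Ad\Psi^{-1}\to0$ as $u\to1$. For $m\geq1$ there are no boundary terms. We obtain
\begin{equation*}
\Lambda=\mathsf I_1(\mathsf A+\mathsf B+1),\qquad
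\mathsf I_m(\mathsf B+m)=\mathsf I_{m+1}(\mathsf A+\mathsf B+m+1).
\end{equation*}
Therefore
\begin{equation*}
\Ber\Lambda=\Ber\mathsf I_m\ \prod_{l=1}^m\Ber(\mathsf A+\mathsf B+l)\ \prod_{l=1}^{m-1}\Ber(\mathsf B+l)^{-1}.
\end{equation*}
We divide by the same equality at $Z=0$, where $\Lambda=1$. As $m\to\infty$, the integral $\mathsf I_m$ concentrates at $u=0$, so $\mathsf I_m(Z)\mathsf I_m(0)^{-1}\to1$. Moreover $\mathsf A+\mathsf B=-\hbar x-\hbar yp_0-\frac12p_1$ is block triangular. Thus
\begin{equation*}
\Ber\Lambda=\lim_{m\to\infty}\prod_{l=1}^m
\frac{\det_{\g g_0}(1-\hbar x/l)}{\det_{\g g_1}\big(1-\hbar x/(l-\frac12)\big)\,\Ber(1-\hbar\ad Z/l)}.
\end{equation*}
We apply Gauss's formula $\prod_{l\le m}(1+\frac{\lambda}{l+e})\sim m^\lambda\frac{\Gamma(1+e)}{\Gamma(1+e+\lambda)}$. The powers of $m$ cancel because $\str\ad Z=\str x$. The limit is $\Delta(Z)$, and Proposition \ref{Change} is proved.

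\subsection{Two integral identities}
The function $\Delta$ is complex. The following lemma removes its phase.

\begin{lemme}\label{Phase}
Let $P$ be either $\Av$, acting on semi-invariant generalized functions on $\g g_0$, or $\int dY$, acting on invariant generalized functions on $\g g$. Let $u$ and $v$ be invariant analytic functions over $\UC$, on the source and on the target, vanishing at $0$. Assume that $e^vP(e^u\theta)=e^{\bar v}P(e^{\bar u}\theta)$ for all $\theta$ over all invariant open subsets of $\UC$. Then both sides equal $e^{\operatorname{Re}v}P(e^{\operatorname{Re}u}\theta)$.
\end{lemme}

\begin{proof}
Put $u_r(Z)=(\bar u-u)(rZ)$ and $v_r(Z)=(v-\bar v)(rZ)$. The hypothesis says that $P(e^{u_r}\theta)=e^{v_r}P\theta$ for $r=1$. Since $P$ commutes with dilations up to a scalar, this holds for $0<r\le1$. We differentiate in $r$ and replace $\theta$ by $e^{-u_r}\theta$. We get $P(\dot u_r\theta)=\dot v_rP\theta$ for all $\theta$. Hence $e^{-v_r/2}P(e^{u_r/2}\theta)$ does not depend on $r$, and equals $P\theta$. We apply this to $e^u\theta$, with $r=1$.
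\end{proof}

Over $\UC$, the operator $1+e^{-x}$ is invertible on $\g g_1$. So $X+Y\mapsto\log(e^Ye^Xe^Y)$, where the logarithm is congruent to $X$ modulo nilpotents, is an automorphism of $\g g$. For $\theta$ on $\g g_0$, we define $\theta^\natural$ on $\g g$ by
\begin{equation*}
\theta^\natural\big(\log(e^Ye^Xe^Y)\big)=\theta(X).
\end{equation*}

\begin{prop}\label{Ident}
Over any invariant open subset of $\UC$, every semi-invariant generalized function $\theta$ on $\g g_0$ satisfies
\begin{equation}\label{Id1}
j^{1/2}\Av(\theta^\natural)=\Av(k\theta).
\end{equation}
If $\chi=1$, every invariant generalized function $\Theta$ on $\g g$ satisfies
\begin{equation}\label{Id2}
k(X)\int\Theta\big(\log(e^Ye^Xe^Y)\big)J(Y)\,dY=2^n\int(j^{1/2}\Theta)(X+Y)\,dY.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{Conj}), $\theta^\natural\circ\Phi=\theta$. The change of variables on $G/G_0$ of Proposition \ref{Change} gives
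\begin{equation*}
\Av(\theta^\natural)=\Av(\Delta\cdot\theta^\natural\circ\Phi)=\Gamma_{\g g}\Av(\kappa\theta).
\end{equation*}
The operator $\theta\mapsto\Av(\theta^\natural)$ is real, so the same holds with $\overline{\Gamma_{\g g}}$ and $\overline\kappa$. Lemma \ref{Phase} and (\ref{Refl}) give (\ref{Id1}).

Now let $\chi=1$. Let $g=e^Yhe^Y$ with $h=e^X$, and $\phi=e^{-Y}de^Y$. Then
\begin{equation*}
g^{-1}dg=\Ad(e^{-Y})\big(\Ad(h^{-1})\phi-\vartheta\phi+h^{-1}dh\big).
\end{equation*}
The odd component of the parenthesis is $(1+e^{-x})\frac{\sinh y}y\,dY$. We compare this expression of the left Haar density with the one in exponential coordinates $g=e^W$. The modular factors of $G$ and $G_0$ are equal, and we find
\begin{equation*}
j(W)\,dW=2^{-n}k(X)^2J(Y)\,dX\,dY .
\end{equation*}
By Proposition \ref{Change}, the substitution $Y\mapsto Y'(X+Y)$, at fixed $X$, therefore satisfies
\begin{equation*}
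J(Y')\,dY'=2^nk^{-2}j\Delta\,dY=2^n\,\overline\kappa^{-1}\,\overline{\Gamma_{\g g}}^{-1}dY .
\end{equation*}
Since $\Theta\circ\Phi=\Theta$, the integral on the left of (\ref{Id2}) is $2^n\overline\kappa^{-1}\int\overline{\Gamma_{\g g}}^{-1}\Theta\,dY$. We conclude as before.
\end{proof}

\section{First character formulas}

Let $\pi$ be a representation of trace class, not necessarily unitary. Let $R$ be an even continuous endomorphism of its space of smooth vectors which commutes with $\pi(\g g_1)$ and satisfies, for some $t\in\C$,
\begin{equation}\label{R}
\pi(h)R\pi(h)^{-1}=\chi(h)^{-1}R\quad(h\in G_0),\qquad R\,\pi(T)=t\gamma .
\end{equation}
When $\chi=1$ we always take $R=1$. We put
\begin{equation*}
F(Z)=j^{1/2}(Z)\str\pi(e^Z),\qquad\theta(X)=k(X)\tr\big(R\pi(e^X)\big).
\end{equation*}

\begin{theo}\label{Descent}
Over $\UC$ we have
\begin{equation}\label{D1}
tF=\Av\theta .
\end{equation}
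If $\chi=1$, we also have
\begin{equation}\label{D2}
t\,\theta(X)=2^n\int F(X+Y)\,dY .
\end{equation}
\end{theo}

\begin{proof}
Let $\Xi(g)=\str(R\gamma\pi(g))$. Since $\pi(e^Y)\gamma\pi(e^Y)=\gamma$, we have $\Xi(e^Yhe^Y)=\tr(R\pi(h))$. Thus $\Xi\circ\exp=(\theta/k)^\natural$. On the other hand,
\begin{equation*}
\int\Xi(e^{-Y}ge^Y)J(Y)\,dY=\str\big(R\pi(T)\gamma\pi(g)\big)=t\str\pi(g).
\end{equation*}
So (\ref{D1}) follows from (\ref{Id1}). Likewise (\ref{D2}) follows from (\ref{Id2}), because
\begin{equation*}
\int\str\pi(e^Yhe^Y)J(Y)\,dY=\str\big(\pi(T)\pi(h)\big)=t\tr\pi(h).\qedhere
\end{equation*}
\end{proof}

\begin{coro}\label{Equiv}
Assume that $\chi=1$ and $\pi(T)=t\gamma$. Let $\Omega_0=G_0f$ be tempered, with $B_f$ non degenerate, and let $d\neq0$. The following equalities near $0$ are equivalent, each for a suitable sign:
\begin{equation*}
j^{1/2}\str\pi(e^Z)=\pm d\,\widehat\Omega(Z),\qquad\quad
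j_0^{1/2}\tr\pi(e^X)=\pm d\,s(X)\,\widehat\Omega_0(X).
\end{equation*}
They imply $t^2=2^n\det B_f$.
\end{coro}

\begin{proof}
We first show that
\begin{equation}\label{Top}
\int\Av(e^{i\xi})(X+\tilde Y)\,d\tilde Y=\det B_\xi\ e^{i\xi(X)}.
\end{equation}
The left side is the integral of $J(Y)\exp i\xi\big(p_0e^{-y}(X+\tilde Y)\big)$. The integration in $\tilde Y$ produces $n$ factors, each of order at least one in $Y$. So only the term $-i\xi([Y,\tilde Y])$ contributes, and it gives $i^n(-1)^{n(n-1)/2}\det B_\xi=\det B_\xi$.

Put $D=\det B_f$. Then $\widehat\Omega=D^{-1/2}\Av\widehat\Omega_0$ by (\ref{FT}), and $\int\widehat\Omega\,dY=D^{1/2}\widehat\Omega_0$ by (\ref{Top}). The germ of $\widehat\Omega_0$ is not zero, since $\beta$ is positive. If $\theta=\pm2^{n/2}d\,\widehat\Omega_0$, then (\ref{D1}) gives $tF=\pm2^{n/2}D^{1/2}d\,\widehat\Omega$, and (\ref{D2}) gives $t^2=2^nD$. Hence $F=\pm d\,\widehat\Omega$. For the converse we use (\ref{D2}) first and then (\ref{D1}).
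\end{proof}

{\em Example:} For a typical finite dimensional module of $\g u(m|m')$ with real highest weight $\lambda$, unitary or not, the second equality is Kac's character formula, with $f=\lambda+\rho$.

\section{Preliminaries to the character formula}\label{Prelim}

From now on $G_0$ is simply connected, $f$ satisfies $(+)$, and $\Omega_0$ has maximal dimension. In particular $\g g_0(f)$ is abelian, by the theorem of Duflo and Vergne. We consider the ideal
\begin{equation*}
\g n=\g n_0\oplus\g g_1,\qquad\g n_0=[\g g_1,\g g_1],
\end{equation*}
and the corresponding subsupergroup $N=(N_0,\g n)$. The group $N_0$ is closed and simply connected, and $G$ and $N$ have the same element $T$.

In this section $f$ stands for $f|_{\g n_0}$. We put $O=N_0f$ and $\g t=\g n_0(f)$.

\subsection{An invariant cone}
As in \cite{NS}, we use the convex cone $C\subset\g n_0$ generated by the $[v,v]$, $v\in\g g_1$. By $(+)$ it is closed and contains no line. Let $(e_l)$ be a $B_f$-orthonormal basis of $\g g_1$. Then $E=\sum[e_l,e_l]$ is an interior point of $C$.

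\begin{lemme}\label{Cone}
\begin{enumerate}
\item The stabilizer in $\operatorname{Aut}(\g n)$ of an interior point of $C$ is compact. Condition (\ref{U}) holds.
\item The algebra $\g t$ is abelian and compactly embedded. It is the centralizer of $E$ in $\g n_0$, and $f([Z,[Z,E]])>0$ for $Z\in\g n_0\setminus\g t$.
\item We have $\g n_0=\g r\oplus V$, where $\g r\supset\g t$ is a reductive subalgebra, $[\g r,V]\subset V$, and $[V,V]\subset\g t$ is central in $\g n$.
\item The orbit $O$ is closed, and $\xi\mapsto\xi(E)$ is positive and proper on it. The stabilizer of $f$ in $N_0$ is $\exp\g t$.
\end{enumerate}
\end{lemme}

\begin{proof}
(1) An interior point of $C$ is a proper function on the dual cone. If the automorphisms $\phi$ fix it, the forms $B_f(\phi\,\cdot,\phi\,\cdot)$ are therefore bounded, and so are the $\phi$. In particular $\tr(\ad Z|_{\g g_1})=0$ for $Z$ interior to $C$, hence for all $Z\in\g n_0$.

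(2) The algebra $\g t$ consists of the $Z$ which are skew on $(\g g_1,B_f)$. So it is compactly embedded and reductive. We have $f([[\g t,\g t],\g g_0])\subset f([\g t,\g n_0])=0$. Thus the semisimple algebra $[\g t,\g t]$ lies in the abelian algebra $\g g_0(f)$, and it is zero. If $M$ is the matrix of $Z$ on $\g g_1$, then $f(e^{r\ad Z}E)=\tr(e^{rM^t}e^{rM})$. At $r=0$ the first derivative vanishes, so $E\in\g t$. The second derivative is $\tr\big((M+M^t)^2\big)$. The assertion follows.

(3) By the inequality in (2), an abelian ideal of $\g n_0$ lies in $\g t$, and so is central in $\g n_0$. If the nilradical $\g u$ had class at least $3$, the last but one non zero term of its central series would be an abelian non central ideal. So $[\g u,\g u]$ is an abelian ideal and lies in $\g t$. It acts on $\g n$ both nilpotently and semisimply, hence trivially. We take $V=[\g t,\g u]$, and for $\g r$ the sum of $\g t$ and of a $\g t$-stable Levi subalgebra.

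(4) Since $\g n_0=\g t+[\g n_0,\g n_0]$, the derived group of $N_0$ is transitive on $O$. Its image in $SL(\g g_1)$ is the identity component of an algebraic group. So it is closed, and so is its orbit through the positive form $B_f$. The orbit $O$ lies in the dual cone of $C$, where $\xi(E)$ is proper. This function is a component of the moment map of a torus, and it is a Morse function with even indices. Thus $O$ is simply connected and the stabilizer is connected.
\end{proof}

We write weights so that $A\in\g t$ acts by $i\alpha(A)$, $\alpha\in\g t^*$, and we extend the elements of $\g t^*$ by zero on $[\g t,\g n_0]$. There is a unique maximal compactly embedded subalgebra $\g k\supset\g t$ of $\g n_0$. The normalizer of $\g t$ in $N_0$ acts on $\g t$ through the Weyl group $W_{\g k}$ \cite[VII.2]{Nee}. Hence $O\cap\g t^*=W_{\g k}f$. We write $\g n_0=\g k\oplus\g p$ as a $\g k$-module.

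Let $E'$ and $f'$ be the averages of $E$ and $f$ over $W_{\g k}$. They are $\g k$-invariant. The segment $[E,E']$ is interior to $C$, so the centralizers of its points lie in $\g k$. Thus no root of $\g p$ vanishes on it.

We order the roots of $\g n$ lexicographically, by $\alpha(E')$, then by $\alpha(E)$, then arbitrarily. Let $\rho_0$ and $\rho_1$ be the half sums, with multiplicities, of the positive even and odd roots. By Lemma \ref{Cone}(2),
\begin{equation}\label{Sign}
i f([v,\bar v])>0\quad\text{for every positive even root vector }v\neq0 .
\end{equation}
In particular $f$ is negative on the positive compact coroots, and positive on the positive non compact coroots of $\g r$. For $0<r\le1$ we put
\begin{equation*}
f_r=f+(r^{-2}-1)f'.
\end{equation*}
It is a positive combination of the $wf$, and it agrees with $f$ on $[\g k,\g k]$. So it satisfies $(+)$ and (\ref{Sign}), its stabilizer is $\g t$, and Lemma \ref{Cone}(4) applies to its orbit $O_r$.

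Let $K$ be the compact group of automorphisms of $\g n$ which fix $f$ and the orientation of $\g g_1$. It preserves $\g t$, $\g k$, $E$, $E'$ and $f'$. Let $\widetilde K$ be the fibre product of its spin cover (for $\g g_1$) and of its metaplectic cover (for $\g n_0/\g t$). Let $\g z$ be the kernel of the action of $\g t$ on $\g n$. The abelian ideal $\ad\g t$ of $\Lie K$ is central, so $\Lie K$ acts trivially on $\g t/\g z$. We put $\g d=\Lie K\ltimes\g n_0$. Let $\mu:O\to\g d^*$ be the moment map such that $\mu(f)=(0,f)$.

\begin{prop}\label{L}
Assume that $f$ is integral on the compact coroots. There is an irreducible unitary representation $L$ of $N$, of trace class, which extends to $\widetilde K\ltimes N$ and has the following properties.
\begin{enumerate}
\item $L(T)=2^{n/2}(\det B_f)^{1/2}\gamma$.
\item The kernel of the metaplectic cover acts non trivially by scalars. For $A\in\g t$, the element $\ad A\in\Lie K$ acts by $L(A)-if(A)$.
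\item On the set of $D\in\g d$ whose eigenvalues on $\g n$ satisfy $|\operatorname{Im}\lambda|<\pi$,
\begin{equation}\label{CharL}
j_{\g n_0/\g z}^{1/2}(D)\,\tr L(e^D)=s(D)\int_Oe^{i\langle\mu,D\rangle}d\beta .
\end{equation}
\end{enumerate}
\end{prop}

We prove it by following the signature of an invariant form from $r=0$ to $r=1$. This is a familiar method for Lie algebras. Here the form can degenerate only where $T$ vanishes, and Corollary \ref{Equiv} shows that $T$ does not.

\subsection{A family of lowest weight modules}
We take as generators of $U(\g n_\C)$ the elements
\begin{equation*}
A-i(r^{-2}-1)f'(A)\quad(A\in\g k),\qquad rv\quad(v\in\g p\oplus\g g_1).
\end{equation*}
Their brackets are combinations of these generators and of $1$, with coefficients polynomial in $r$. We obtain algebras $\mathcal A_r$, $0\le r\le1$, with a common Poincar\'e--Birkhoff--Witt basis, and $\mathcal A_r=U(\g n_\C)$ for $r>0$. In this subsection, characters are taken with respect to the new generators.

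In $\mathcal A_0$ we have $[v,w]=if'([v,w])$ for $v,w\in\g p\oplus\g g_1$. So $\mathcal A_0$ is the tensor product of $U(\g k_\C)$, of the Weyl algebra of $\g p$ and of the Clifford algebra of $\g g_1$, with $\g k$ embedded diagonally. It has the simple unitary module
\begin{equation*}
L_0=\mathcal V\otimes\operatorname{Fock}(\g p)\otimes S,
\end{equation*}
where $\mathcal V$ is the simple finite dimensional $\g k$-module of infinitesimal character $f$, and $S$ is the spinor module. Its lowest weight is $f+\rho_0-\rho_1$. Its ordinary character is
\begin{equation}\label{Weyl}
s\cdot\frac{\sum_{w\in W_{\g k}}\epsilon(w)e^{iwf}}{\prod_{\alpha>0,\ \text{even}}(e^{-i\alpha/2}-e^{i\alpha/2})}.
\end{equation}

Let $\g g_1^{\g t}$ be the centralizer of $\g t$ in $\g g_1$. It has even dimension. The form $\rho_0-\rho_1$ is a supertrace, so it vanishes on $[\g g_1^{\g t},\g g_1^{\g t}]$. Hence the spinors of $(\g g_1^{\g t},r^2B_{f_r})$, with the weight $f+\rho_0-\rho_1$, form a simple unitary module over $\g t\oplus\g g_1^{\g t}$. Let $M_r$ be the Verma module of $\mathcal A_r$ with this lowest weight space. It has an invariant Hermitian form, whose radical is its maximal submodule. On each weight space the form is analytic in $r\in[0,1]$.

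\begin{lemme}
There are quotients $L_r$ of $M_r$, with character (\ref{Weyl}) and depending continuously on $r\in[0,1]$, to which the form descends.
\end{lemme}

\begin{proof}
On each weight space, the radical for generic $r$ extends to an analytic subbundle over $[0,1]$. By continuity these subspaces form, for each $r$, a submodule contained in the radical. Let $L_r$ be the quotient. We must show that the generic rank is the rank at $r=0$. It is at least that rank.

Write $\g n_\C=\g n^-\oplus\g m\oplus\g n^+$ according to the sign of $\alpha(E')$. Then $\g m_0=\g k_\C$. Let $\mathcal B_r\subset\mathcal A_r$ be generated by $\g m$, and let $F_0=L_0^{\g n^-}$. The finite dimensional module $\mathcal B_r\otimes_{U(\g k)}F_0$ does not depend on $r$ as a $\g k$-module. By Frobenius reciprocity, its endomorphisms form a vector bundle over $[0,1]$. At $r=0$ it is semisimple, since $\mathcal B_0=U(\g k_\C)\otimes\operatorname{Cl}(\g m_1)$, and $F_0$ is a summand. We extend the projector on $F_0$ to a continuous family of even endomorphisms and take spectral projectors. For small $r$ we get a $\mathcal B_r$-module with the character of $F_0$. So the character of the simple quotient of $M_r$ is at most that of $U(\g n^+)\otimes F_0$, which is (\ref{Weyl}).
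\end{proof}

By (\ref{Tgamma}), $T$ acts on $M_r$ by $t(r)\gamma$ for a scalar $t(r)$. The element $r^nT$ is polynomial in $r$ and in the new generators. At $r=0$ it is a non zero multiple of the Clifford volume element. Thus $r^nt(r)$ is continuous on $[0,1]$ and non zero at $0$.

\subsection{Simplicity}

\begin{lemme}\label{Simple}
If $r>0$ and $t(r)\neq0$, then $L_r$ is simple.
\end{lemme}

\begin{proof}
We return to the generators $\g n$, and we call \emph{energy} the eigenvalue of $-iE'$. The lowest energy of $L_r$ is $e_0=(f_r+\rho_0-\rho_1)(E')$. Let $M$ be a non zero graded subquotient of $L_r$, with lowest energy $e$.

\smallskip
{\em Step 1.} Put $\operatorname{Ind}M=U(\g n)\otimes_{U(\g n_0)}M$. The map $m\mapsto\oint g\otimes\gamma g^{-1}m\,dg$ from $M$ to $\operatorname{Ind}M$ is $\g n$-linear. Its composite with the action map is $T\gamma=t(r)$. So $M$ is a direct summand of $\operatorname{Ind}M$. (This is Higman's averaging argument.) For any subalgebra $\g b$ of $\g n_\C$, the $\g b$-module $\operatorname{Ind}M$ has a finite filtration with quotients
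\begin{equation}\label{Filt}
U(\g b)\otimes_{U(\g b_0)}\big(\Lambda^l(\g g_{1,\C}/\g b_1)\otimes M\big).
\end{equation}

\smallskip
{\em Step 2.} We show that the energies of $H_*(\g n_0^+,M)$ are at most $e_0+2\rho_1(E')$. Over $\g n_0$, the module $M_r$ has a finite filtration by Verma modules of lowest weights $f_r+\nu+\rho_0$, where $\nu$ runs over the weights of $S$. In the notation of Lemma \ref{Cone}(3), $V$ acts through a Weyl algebra. Since the energy is bounded below, $M=\operatorname{Fock}(V)\otimes M'$, where $M'$ is an $\g r$-module with generalized infinitesimal characters among the $f_r+\nu$. The homology of $V^+$ in the Fock module is the vacuum line. So $H_*(\g n_0^+,M)$ is the tensor product of this line and of $H_*(\g r^+,M')$. By the Casselman--Osborne lemma, its energies have the form
\begin{equation*}
(wf_r+w\nu+\rho_0)(E'),
\end{equation*}
with $w$ in the Weyl group of $\g r_\C$. Now $w\nu$ is a weight of $S$, so $(w\nu)(E')\le\rho_1(E')$. By (\ref{Sign}), $f_r$ and $E'$ are dominant for a common positive system of $\g r$, so $(wf_r)(E')\le f_r(E')$. This gives the bound.

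\smallskip
{\em Step 3.} We show that $e=e_0$. By Steps 1 and 2 and Shapiro's lemma, applied to (\ref{Filt}) with $\g b=\g n^+$, the energies of $H_*(\g n^+,M)$ are bounded. Let $M(q)$ be the generating series of the dimensions of the energy levels of $M$. The Euler characteristic of the Koszul complex,
\begin{equation*}
P(q)=M(q)\prod_{\alpha\in\g n_0^+}(1-q^{\alpha(E')})\prod_{\alpha\in\g n_1^+}(1+q^{\alpha(E')})^{-1},
\end{equation*}
is therefore a finite sum. Its lowest term has degree $e$. The Euler characteristic of $H_*(\g n_0^+,M)$ is $P(q)\prod_{\alpha\in\g n_1^+}(1+q^{\alpha(E')})$, so it has a term of degree at least $e+2\rho_1(E')$. By Step 2, $e\le e_0$.

\smallskip
{\em Step 4.} By (\ref{Filt}) with $\g b=\g m$, the simple quotient of $L_r$ is projective among the $\g m$-modules which are semisimple over $\g k$. So the level $e_0$ of $L_r$ is, over $\g m$, the direct sum of that of the maximal submodule and of a complement. The complement contains the lowest weight space, which generates the whole level. Thus the maximal submodule has no vector of energy $e_0$. By Step 3 it is zero.
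\end{proof}

\subsection{Proof of Proposition \ref{L}}
Let $I$ be the connected component of $0$ in the open subset of $[0,1]$ where $r^nt(r)\ne0$. Let $r\in I$, $r>0$.

\subsubsection{Unitarity}
By Lemma \ref{Simple} the forms on the modules $L_r$ are non degenerate throughout $I$. They are positive at $0$, hence on $I$. Over $\g n_0$, the module $L_r$ is then a finite sum of unitary lowest weight modules. These integrate to $N_0$ and consist of analytic vectors \cite[XII.2]{Nee}. So $L_r$ defines a unitary representation of $N$. A closed invariant subspace is the sum of its energy levels, so it is irreducible. The dimensions of the levels grow polynomially, so it is of trace class.

\subsubsection{The action of $\widetilde K$}
An element of $K$ fixes the character (\ref{Weyl}) and the element $T$. The character determines $L_r$ up to parity, and $t(r)$ determines the parity. So $K$ fixes the class of $L_r$, and acts projectively on its lowest level, continuously in $r\in I$. Nearby homomorphisms of a compact group into a projective unitary group are conjugate. Hence this action is equivalent to the one for $r=0$.

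On $L_0$ there is a natural action of $\widetilde K$. It acts on $S$ by the spin representation. It acts on the lowest vector of $\mathcal V\otimes\operatorname{Fock}(\g p)$ by the square root of the determinant on the positive even root spaces. This action satisfies (2). We transport it to $L_r$. Then (2) holds for $f_r$: the two operators differ by a scalar and have the same spectrum on the lowest level.

\subsubsection{The character}
Every element of $\g d$ is bounded by the energy, in the sense of quadratic forms. For $\g n_0$ this follows from $-iL_r(C)\ge0$, because $E'$ is interior to $C$. The elements of $\Lie K$ preserve the levels, and their eigenvalues grow at most linearly. Moreover $E-\delta E'\in C$ for some $\delta>0$. So, for $D$ near $E$, the operator $-iL_r(D)$ dominates a positive multiple of the energy, up to a constant. As for any lowest weight representation \cite[XI.6]{Nee}, $\tr L_r(e^D)$ is then the boundary value of the holomorphic function $\tr e^{L_r(D)}$, defined when $\operatorname{Im}D$ lies in a cone around $E$.

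We compare the two sides of (\ref{CharL}) at the points $iD$, with $D$ small and in this cone. Since the centralizer of $E$ in $\g d$ is $\Lie K\oplus\g t$, we may conjugate $D$ into this subalgebra. By (2) we may then assume that $D$ belongs to the Lie algebra of a maximal torus of $K$. This torus has the fixed points $wf_r$ on $O_r$, and the component $\xi(E)$ of its moment map is proper and bounded below. Under these hypotheses the Duistermaat--Heckman formula holds near $E$ \cite{PW}:
\begin{equation*}
\int_{O_r}e^{-\langle\mu,D\rangle}d\beta=\frac{\sum_w\epsilon(w)e^{-\langle\mu(wf_r),D\rangle}}{\prod\alpha(D)}.
\end{equation*}
The product is over the weights of the torus in the positive even root spaces. In particular $O_r$ is tempered. If $D$ acts on $[\g k,\g k]$ as $D'\in\g t\cap[\g k,\g k]$, then $\langle\mu(wf_r),D\rangle=(wf-f)(D')$. So Weyl's formula for $\mathcal V$ gives
\begin{equation*}
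\tr e^{iL_r(D)}=\tr e^{iL_0(D)}=s(iD)\frac{\sum_w\epsilon(w)e^{-\langle\mu(wf_r),D\rangle}}{\prod2\sinh(\alpha(D)/2)}.
\end{equation*}
Thus (\ref{CharL}) holds for $f_r$ at these points. It extends by analytic continuation to a wedge along the star-shaped set in (3), and then to the boundary values.

\subsubsection{End of the proof}
Both sides of (\ref{CharL}) can be restricted to $\g n_0$, where $j_{\g z}=1$. Corollary \ref{Equiv}, applied to $N$, gives
\begin{equation*}
(r^nt(r))^2=2^n\det\big(r^2B_f+(1-r^2)B_{f'}\big).
\end{equation*}
The right side does not vanish on $[0,1]$. So $I$ is closed, and $I=[0,1]$. We take $L=L_1$, with the parity for which $t(1)>0$.\qed

\section{Character formula}\label{Final}

Now $f$ is again a form on $\g g_0$. We assume moreover that $\Omega_0$ is closed, that $\Omega$ is tempered, and that $\tau$ is an irreducible admissible datum for $(G_0,f)$, of finite dimension $d$.

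\subsection{The little group}
Let $H$ be the stabilizer of $f|_{\g n_0}$ in $G_0$. Then $Q=HN_0$ is the stabilizer of $O$, so it is closed. Its Lie algebra is $\g q=\g h+\g n_0$, and $\g h\cap\g n_0=\g t$. The group $H$ acts on $\g n$ through $K$, and $\chi=1$ on $Q$. We put $\eta=f|_{\g h}$ and $\omega=H\eta$.

We have $f([X,\g t])=0$ if and only if $X\cdot f|_{\g n_0}$ is tangent to $O$, that is $X\in\g q$. So, with $\g t(f)=\g t\cap\g g_0(f)$, the map $A\mapsto A\cdot f$ is an isomorphism of $H$-modules
\begin{equation}\label{Dual}
\g t/\g t(f)\simeq\g q^\perp .
\end{equation}
Moreover $e^A$ acts on $f+\g n_0^\perp$ by the translation $A\cdot f$. Thus $Hf=\Omega_0\cap(f+\g n_0^\perp)$ is stable under $\g q^\perp$, its quotient $\omega$ is closed, and $H(\eta)=G_0(f)\exp\g t$.

We embed $\g q^*$ in $(\g h\ltimes\g n_0)^*$. The $Q$-orbit of $f|_{\g q}$ is then the symplectic product $\omega\times O$, embedded by $(\eta',\xi)\mapsto\eta'+\mu(\xi)$. In the tangent space of $\Omega_0$ at $f$, the subspace $\g q^\perp$ is isotropic and dual to $\g g_0/\g q$, and the reduced space is the tangent space of $\omega\times O$. Hence, with dual Lebesgue measures on $\g q^\perp$ and $\g g_0/\g q$,
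\begin{equation}\label{Meas}
\int_{\Omega_0}\psi\,d\beta=\oint_{G_0/Q}dg\int_{\omega\times O}d\beta(\zeta)\int_{\xi|_{\g q}=\zeta}\psi(g\xi)\,d\xi .
\end{equation}
By Fubini's theorem, $\omega\times O$ and $\omega$ are tempered.

Let $\g t'$ be an $H$-stable complement of $\g t(f)$ in $\g t$, and $\g a=\g t'\cap\ker f$. We have $[\g h,\g t']\subset\g a$. By (\ref{Dual}), $\exp\g a$ is a closed normal vector subgroup of $H$.

\begin{lemme}
The orbit $\omega$ has maximal dimension in $(\g h/\g a)^*$.
\end{lemme}

\begin{proof}
Let $\tilde\eta\in(\g h/\g a)^*$ be near $\eta$. We extend it to a form $\tilde f$ near $f$ which vanishes on $[\g t,\g n_0]$. For the form $\tilde f([\cdot,\cdot])$, the sum $\g q=\g h\oplus[\g t,\g n_0]$ is orthogonal and its second term is non degenerate. The space $\g t'$ is orthogonal to $\g q$ and dual to $\g g_0/\g q$. So
\begin{equation*}
\dim G_0\tilde f=\dim H\tilde\eta+\dim O+2\dim\g q^\perp .
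\end{equation*}
The left side is maximal at $f$. So $\dim H\tilde\eta$ has a local, hence global, maximum at $\eta$.
\end{proof}

Let $\widetilde H$ be the metaplectic cover of $H$ for $\g n_0/\g t$. Since $G_0$ is simply connected, its action on $\g g_1$ lifts to the double cover of $GL^+(\g g_1)$. So $H\to K$ lifts to $\widetilde H\to\widetilde K$.

We transfer $\tau$ as in \cite{Duf}. By the above description of the tangent space, the metaplectic cover of $G_0(f)$ is the sum of the covers for $\g h/\g h(\eta)$, for $\g n_0/\g t$ and for $\g q^\perp\oplus\g g_0/\g q$. The last space has an invariant Lagrangian, so its cover has a locally constant character which is non trivial on the kernel. We twist $\tau$ by this character, and we extend it by $e^A\mapsto e^{if(A)}$ on $\exp\g t$. This is consistent, because $e^A\in G_0(f)$ only if $A\in\g t(f)$. We obtain an irreducible admissible datum of dimension $d$ for $(\widetilde H/\exp\g a,\eta)$, equal to $-1$ on the non trivial element of $\ker(\widetilde H\to H)$.

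Let $\sigma$ be the representation of $\widetilde H$ given by Theorem \ref{Khal}. It satisfies $\sigma(e^A)=e^{if(A)}$ for $A\in\g t$. In particular $i(f+\rho_0)$ exponentiates to $\exp\g t\subset N_0$. So $f$ is integral on the compact coroots, and Proposition \ref{L} applies.

\subsection{The representation}
By Proposition \ref{L}(2) and Lemma \ref{Cone}(4), the representation $\sigma\otimes L$ of $\widetilde H\ltimes N$ descends to an irreducible unitary representation $\varpi$ of $(Q,\g q\oplus\g g_1)$. We put
\begin{equation*}
\pi=\pi_{f,\tau}=\operatorname{Ind}_Q^{G_0}\varpi,\qquad(\pi(v)\psi)(g)=\varpi(\Ad g^{-1}v)\psi(g)\quad(v\in\g g_1).
\end{equation*}
The second formula is first applied to smooth sections with compact support modulo $Q$. This defines a unitary representation of $G$ (cf. \cite{CCTV}).

\begin{lemme}
The representation $\pi$ is irreducible.
\end{lemme}

\begin{proof}
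Its restriction to $N$ is the direct integral over $G_0/Q$ of multiples of the conjugates $L^g$. These are pairwise inequivalent. Indeed, by (\ref{CharL}), $L^g$ determines the germ of the Fourier transform of $gO$. This transform is the boundary value of a holomorphic function, so its germ determines $gO$.

Let $\mathcal C$ be the separable $C^*$-algebra generated by the $\pi(u)\pi(\varphi)$, $u\in U(\g n)$, $\varphi\in C_c^\infty(N_0)$. Each $L^g$ maps it onto the compact operators, so the $L^g$ have distinct kernels. The support projection of a closed ideal $\mathcal I$ is the multiplication by the characteristic function of $\{g:L^g(\mathcal I)\neq0\}$. Countably many of these sets separate the points of $G_0/Q$. So an operator which commutes with $\pi$ commutes with $L^\infty(G_0/Q)$. By Mackey's imprimitivity theorem it comes from the commutant of $\varpi$, and it is a scalar.
\end{proof}

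\subsection{The ordinary character}

\subsubsection{A support property}
If $\varepsilon$ is small enough, then
\begin{equation}\label{Supp}
X\in\UC_\varepsilon\text{ and }e^X\in Q\ \Longrightarrow\ X\in\g q .
\end{equation}
Indeed $O$ is open in an orbit of an algebraic group (proof of Lemma \ref{Cone}). So, for some $m$, the differentials of the polynomials of degree at most $m$ which vanish on $O$ define its tangent spaces. These polynomials form a space stable under $e^X$. If $\varepsilon\le\pi/m$, the operator $X$ on polynomials of degree at most $m$ is a polynomial in $e^X$. So it preserves this space too, and $X\cdot f|_{\g n_0}$ is tangent to $O$.

We fix such an $\varepsilon$, smaller than the one given by Theorem \ref{Khal} for $\sigma$.

\subsubsection{The character of $\varpi$}
Let $\g s$ be a complement of $\g t$ in $\g h$. We write $X\in\g q\cap\UC_\varepsilon$ as $A+Z$, with $A\in\g s$ and $Z\in\g n_0$. Then $\varpi(e^X)=\sigma(e^A)\otimes L(e^{(\ad A,Z)})$. The element $A$ acts as $X$ on $\g h/\g t=\g q/\g n_0$, on $\g g_0/\g q$ and on $\g z$, and it acts trivially on $\g t/\g z$. So it lies in the domain of Theorem \ref{Khal}.

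For a test function $\varphi$, the integral $\int\varphi(A+Z)L(e^{(\ad A,Z)})dZ$ is a smooth compactly supported function of $A$ with values in the operators of trace class. The group $\exp\g t$ acts in $\sigma$ by scalars, so the character of $\sigma$ restricts to $\g s$. Hence $\varpi(\varphi)$ is of trace class, and its trace is computed by applying (\ref{CharL}) and then Theorem \ref{Khal}.

We collect the Jacobians. We have $j_{\g t/\g a}=j_{\g t(f)}$, and $j_{\g z}=j_{\g t}=j_{\g t(f)}\,j_{\g g_0/\g q}$ by (\ref{Dual}). Therefore
\begin{equation*}
j_{\g h/\g a}(A)\,j_{\g n_0/\g z}(X)=j_0(X)\,j_{\g g_0/\g q}(X)^{-2}.
\end{equation*}
On $\g q\cap\UC_\varepsilon$ we obtain
\begin{equation}\label{CharQ}
\tr\varpi(e^X)=2^{n/2}d\ \frac{j_{\g g_0/\g q}(X)}{k(X)}\int_{\omega\times O}e^{i\zeta(X)}d\beta(\zeta).
\end{equation}

\subsubsection{Induction}
Let $R$ be the operator of multiplication by $\chi(g)$ on the space of $\pi$. Let $\varphi$ be a test function on $\g g_0$ with support near $0$. We put $\pi(\varphi)=\int\varphi(X)\pi(e^X)dX$ and $\varphi^g(X)=\varphi(\Ad g\,X)\det_{\g g_0}(\Ad g)$. By (\ref{Supp}) and the expression of the Haar measures of $G_0$ and $Q$ in exponential coordinates, the kernel of $\pi(\varphi)$ on the diagonal is
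\begin{equation*}
\mathcal K_\varphi(g,g)=\int_{\g q}\varphi^g(X)\,j_{\g g_0/\g q}(X)^{-1}\varpi(e^X)\,dX .
\end{equation*}
We apply (\ref{CharQ}), Fourier inversion along $\g q^\perp$, and (\ref{Meas}). For $l\ge0$ we get
\begin{multline}\label{Trace}
\oint_{G_0/Q}\chi(g)^l\tr\mathcal K_\varphi(g,g)\,dg\\
=2^{n/2}d\int_{\Omega_0}\Big(\frac{\det B_f}{\det B_\xi}\Big)^{l/2}
\Big(\int\frac{\varphi(X)}{k(X)}e^{i\xi(X)}dX\Big)d\beta(\xi).
\end{multline}
The integrals converge absolutely because $\Omega$ is tempered.

Suppose that $\pi(\varphi)=\pi(\psi)\pi(\psi)^*$, with $\psi$ supported near the identity. By Tonelli's theorem the left side of (\ref{Trace}) is the square of the Hilbert--Schmidt norm of $R^{l/2}\pi(\psi)$. So these operators are Hilbert--Schmidt, and by translation this holds for every test function $\psi$. By \cite{DM}, $\pi$ is of trace class and $R$ preserves the smooth vectors. Moreover $\tr(R\pi(\varphi))$ is a finite sum of scalar products of Hilbert--Schmidt operators, so it equals the left side of (\ref{Trace}) for $l=1$. Near $0$ we thus have
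\begin{equation}\label{CharR}
k(X)\tr\big(R\pi(e^X)\big)=t\,d\int_{\Omega_0}e^{i\xi(X)}(\det B_\xi)^{-1/2}d\beta(\xi),
\end{equation}
where $t=2^{n/2}(\det B_f)^{1/2}$.

\subsection{The formula}

\begin{theo}\label{Main}
Let $G=(G_0,\g g)$ be a Lie supergroup, with $G_0$ simply connected and $\dim\g g_1$ even. Let $f\in\g g_0^*$ be such that $f([v,v])>0$ for every non zero $v\in\g g_1$. Assume that $G_0f$ is closed and of maximal dimension, and that $\Omega=Gf$ is tempered. Let $\tau$ be an irreducible admissible datum of finite dimension for $(G_0,f)$.

Then $\pi_{f,\tau}$ is an irreducible unitary representation of $G$ of trace class. As generalized functions on $\g g$ near $0$,
\begin{equation*}
j^{1/2}(Z)\,\str\pi_{f,\tau}(e^Z)=\dim\tau\int_\Omega e^{i\langle\xi,Z\rangle}\,d\beta_\Omega(\xi).
\end{equation*}
\end{theo}

\begin{proof}
Only the formula remains to be proved. By Proposition \ref{L}(1), $T$ acts on the fibre at $g$ by $L(\Ad g^{-1}T)=\chi(g)^{-1}t\gamma$. So $R$ satisfies (\ref{R}), with $t\neq0$. We substitute (\ref{CharR}) in (\ref{D1}), divide by $t$, and compare with (\ref{FT}).
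\end{proof}

{\em Example:} Let $G$ be the super Poincar\'e group, with $G_0=\operatorname{Spin}(1,3)\ltimes\R^4$ and $n=4$. Condition $(+)$ says that the momentum lies inside the forward light cone. The $\pi_{f,\tau}$ are the massive multiplets. On a rotation of angle $\phi$ we have $s=2+2\cos(\phi/2)$. So the second equality of Corollary \ref{Equiv} gives back their spins $l-\frac12,\,l,\,l,\,l+\frac12$.

\medskip

{\bf Remark:} If $\chi=1$ and $\pi(T)=0$, then (\ref{D2}) shows that the top odd component of $F$ vanishes. So no orbit with non degenerate $B_f$ can give the character of $\pi$. Such representations, for instance the atypical ones, are not covered by the theorem.

\medskip

{\bf Remark:} Suppose that $\dim\g g_1$ is odd. Let $G'$ be the simply connected supergroup with Lie superalgebra $\R v\oplus\R[v,v]$, where $v$ is odd. We extend $f$ by $f([v,v])=1$ and apply the theorem to $G\times G'$. We obtain an irreducible graded unitary representation $\pi$ of $G$, with an odd automorphism $\pi(v)$. Both sides of the formula are of degree one in the new odd coordinate. The equality of their coefficients is Kirillov's formula on $G$ for the odd trace $\str(\pi(v)\pi(e^Z))$.

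\begin{thebibliography}{CCTV}

\bibitem[AET]{AET} A. Alekseev, B. Enriquez, C. Torossian, \emph{Drinfeld associators, braid groups and explicit solutions of the Kashiwara--Vergne equations}, Publ. Math. IH\'ES 112 (2010).

\bibitem[AHW]{AHW} A. Alldridge, J. Hilgert, T. Wurzbacher, \emph{Superorbits}, arXiv:1502.04375.

\bibitem[AMU]{AMU} J. Alfaro, R. Medina, L. F. Urrutia, \emph{The Itzykson--Zuber integral for $U(m|n)$}, J. Math. Phys. 36 (1995).

\bibitem[CCTV]{CCTV} C. Carmeli, G. Cassinelli, A. Toigo, V. S. Varadarajan, \emph{Unitary representations of super Lie groups and applications to the classification and multiplet structure of super particles}, Comm. Math. Phys. 263 (2006).

\bibitem[DM]{DM} J. Dixmier, P. Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. 102 (1978).

\bibitem[Duf]{Duf} M. Duflo, \emph{Construction de repr\'esentations unitaires d'un groupe de Lie}, in Harmonic analysis and group representations, Liguori, Naples, 1982.

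\bibitem[DP]{DP} M. Duflo, E. Petracci, \emph{Symmetric pairs and Gorelik elements}, J. Algebra 313 (2007).

\bibitem[EFP]{EFP} L. Eberhardt, D. Fragoso, H. Posthuma, \emph{CFT characters from localization}, arXiv:2609.05211.

\bibitem[Gor]{Gor} M. Gorelik, \emph{On the ghost centre of Lie superalgebras}, Ann. Inst. Fourier 50 (2000).

\bibitem[Kha]{Kha} M. S. Khalgui, \emph{Caract\`eres des groupes de Lie}, J. Funct. Anal. 47 (1982).

\bibitem[KT]{KT} M. S. Khalgui, P. Torasso, \emph{La formule du caract\`ere pour les groupes de Lie presque alg\'ebriques r\'eels}, Ann. Inst. Fourier 52 (2002).

\bibitem[Lav]{Lav} P. Lavaud, \emph{Equivariant cohomology and localization formula in supergeometry}, arXiv:math/0402068.

\bibitem[MNS]{MNS} S. Merigon, K.-H. Neeb, H. Salmasian, \emph{Categories of unitary representations of Banach--Lie supergroups and restriction functors}, Pacific J. Math. 257 (2012).

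\bibitem[Nee]{Nee} K.-H. Neeb, \emph{Holomorphy and convexity in Lie theory}, de Gruyter, Berlin, 2000.

\bibitem[NS]{NS} K.-H. Neeb, H. Salmasian, \emph{Lie supergroups, unitary representations, and invariant cones}, arXiv:1012.2809.

\bibitem[PW]{PW} E. Prato, S. Wu, \emph{Duistermaat--Heckman measures in a non-compact setting}, Compositio Math. 94 (1994).

\bibitem[Ros]{Ros} W. Rossmann, \emph{Kirillov's character formula for reductive Lie groups}, Invent. Math. 48 (1978).

\bibitem[Sal]{Sal} H. Salmasian, \emph{Unitary representations of nilpotent super Lie groups}, Comm. Math. Phys. 297 (2010).

\bibitem[Tuy]{Tuy} G. M. Tuynman, \emph{Decomposing super unitary representations using Berezin integration}, arXiv:2610.41829.

\bibitem[Var]{Var} A. N. Varchenko, \emph{The Euler beta-function, the Vandermonde determinant, Legendre's equation, and critical values of linear functions on a configuration of hyperplanes I}, Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989).

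\end{thebibliography}

\end{document}
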